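\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[parfill]{parskip}
\calclayout

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\renewcommand\H{{\mathbb H}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fs{\mathfrak{s}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\so{\mathfrak{so}}
\newcommand\su{\mathfrak{su}}
\renewcommand\sp{\mathfrak{sp}}
\newcommand\sym{\mathfrak{sym}}
\newcommand\cP{\mathcal{P}}
\newcommand\cW{\mathcal{W}}
\newcommand\sR{\mathsf{R}}
\newcommand\ot{\otimes}
\newcommand\ve{\varepsilon}
\newcommand\op[1]{\operatorname{#1}}

\begin{document}

\title[The quaternionic symmetry gap in all signatures]{The Symmetry Gap for Quaternion Hermitian,\\ Quaternion K\"ahler and Hyper-K\"ahler Structures\\ in All Signatures}
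\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the submaximal symmetry dimension of almost quaternion Hermitian, quaternion K\"ahler and hyper-K\"ahler structures in every signature and every dimension $4n\ge8$, and describe the structures that attain it. For indefinite almost quaternion Hermitian structures it is $2n^2+n+5$. For Riemannian quaternion K\"ahler metrics it is $\max(n^2+4n+3,\,2n^2-3n+9)$, and for Riemannian hyper-K\"ahler metrics it is $2n^2+n+1$. All the bounds are attained by automorphism groups.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

Let $M$ be a connected manifold of dimension $4n$, $n\ge2$. An \emph{almost quaternion Hermitian structure} on $M$ consists of a bundle $Q\subset\op{End}(TM)$, locally spanned by operators $I,J,K$ obeying the quaternion relations, and a pseudo-Riemannian metric $g$ for which these operators are skew. The signature of $g$ is $(4p,4q)$ with $p+q=n$. If the Levi-Civita connection preserves $Q$, then $g$ is Einstein. We then call the structure \emph{quaternion K\"ahler} if the scalar curvature $s$ is non-zero, and \emph{hyper-K\"ahler} if $s=0$. Quaternion K\"ahler metrics are considered up to a non-zero constant factor.

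The algebra $\sym(M,g,Q)$ of vector fields preserving $g$ and $Q$ has dimension at most $2n^2+5n+3$. This value is attained by the flat space $\H^{p,q}$ and by the spaces $Sp(p+1,q)/Sp(1)Sp(p,q)$. We call a structure \emph{locally maximal} if it is locally isomorphic to one of them. The gap problem asks for the largest symmetry dimension of the remaining structures.

For Riemannian metrics the problem was solved by Kruglikov and Winther \cite{KW}: the answer is $2n^2+n+4$ for $n>2$, and $15$ for $n=2$. They did not treat indefinite metrics, and they left the gaps for quaternion K\"ahler ($n>2$) and hyper-K\"ahler structures undetermined. The related results we know of need further hypotheses. Amann \cite{Am} recognises compact positive quaternion K\"ahler manifolds by the dimension of the isometry group, and Cort\'es and Meinke \cite{CM} study homogeneous spaces of index $4$ with irreducible isotropy.

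Here we solve the gap problem for all three classes in all signatures, with no completeness or homogeneity assumption. Four families of models occur. The \emph{Grassmannians} are the quaternion K\"ahler symmetric spaces
$$
\frac{SU(p+2,q)}{S(U(2)\times U(p,q))}\qquad\text{and, if }p=q,\qquad \frac{SL(p+1,\H)}{S(GL(1,\H)\times GL(p,\H))}.
$$
Their symmetry dimension is $n^2+4n+3$. The \emph{plane waves} $\cP^\pm_{p,q}$, the \emph{joins} and the \emph{conical waves} $\cW^\pm_{p,q}$ are described in Section \ref{S3}. Our first result extends the dimension bound of \cite[Theorem 1]{KW} to every signature.

\begin{theorem}\label{ThA}
Let $(M,g,Q)$ be almost quaternion Hermitian and not locally maximal. Then
$$\dim\sym(M,g,Q)\le 2n^2+n+5,$$
and this is attained in every indefinite signature. In the case of equality, either $pq>0$ and $M$ is locally one of the two plane waves $\cP^\pm_{p,q}$, or $n=2$ and $M$ is locally a Grassmannian. If $Q$ is not parallel, the sharp bound is $2n^2+n+4$ in every signature.
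\end{theorem}

In the quaternion K\"ahler case we may assume $s>0$, replacing $g$ by $-g$ if necessary. Riemannian metrics of negative scalar curvature then correspond to $(p,q)=(0,n)$. Put
$$
k_{p,q}=\begin{cases}
n^2+4n+3, & 2\le n\le5,\\
2n^2-3n+9, & n\ge6,\ \ p=0\text{ or }q\le1,\\
2n^2-3n+10, & n\ge6,\ \ p\ge1\text{ and }q\ge2.
\end{cases}
$$
By \emph{generic points} we mean the points of a suitable dense open subset of the set where the quaternionic Weyl curvature is non-zero. In definite signature they are dense in $M$, because Einstein metrics are analytic.

\begin{theorem}\label{ThB}
Let $(M,g,Q)$ be quaternion K\"ahler with $s>0$ and not locally maximal. Then $\dim\sym(M,g,Q)\le k_{p,q}$, and this is sharp for all $p,q$. In the case of equality, near generic points $M$ is
\begin{itemize}
\item a Grassmannian, if $n\le5$;
\item a join, or for $n=6$ also a Grassmannian, if $n\ge6$ and either $p=0$ or $q\le1$;
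\item a conical wave $\cW^\pm_{p,q}$, if $n\ge6$, $p\ge1$ and $q\ge2$.
\end{itemize}
\end{theorem}

In particular, for $n\ge7$ the submaximal quaternion K\"ahler metrics are not symmetric spaces, and the Riemannian ones are not even locally homogeneous.

\begin{theorem}\label{ThC}
Let $(M,g,Q)$ be hyper-K\"ahler and not flat. If $g$ is indefinite, the sharp bound for $\dim\sym(M,g,Q)$ is $2n^2+n+5$. If $g$ is Riemannian, the sharp bound is
$$2n^2+n+1.$$
In the Riemannian case of equality, near generic points $M$ is either the product of $\H^{n-1}$ with a hyper-K\"ahler $4$-manifold having four symmetries, or $n=2$ and $M$ is the Swann bundle of $\C P^2$. For Riemannian metrics without local parallel vector fields the sharp bound is $n^2+2n+3$.
\end{theorem}

Our last result is about groups.

\begin{theorem}\label{ThD}
Among the structures that are not locally maximal, the submaximal dimensions in Theorems \ref{ThA}--\ref{ThC} are also the largest dimensions of $\op{Aut}(M,g,Q)$. For Riemannian quaternion K\"ahler metrics of negative scalar curvature the value $k_{0,n}$ is attained by a complete metric.
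\end{theorem}

The classifications above are local. We do not list global forms, nor the hyper-K\"ahler $4$-manifolds that occur in Theorem \ref{ThC}.

The proofs do not use the lists of maximal compact subalgebras on which \cite{KW} relies. We regard the covariant derivatives of the curvature as polynomials and bound their common annihilator (Lemma \ref{L1}). The degeneration to highest weight vectors in Proposition \ref{Ptor} adapts an idea used by Kruglikov and The \cite{KT}. The plane waves are among the symmetric spaces of Alekseevsky and Cort\'es \cite{AC1}. Hyper-K\"ahler cones and the join construction are due to Swann \cite{Sw}. The conical waves are built from Riemann extensions in the sense of Patterson and Walker \cite{PW}; we have not found them in the literature.

\section{Maximal symmetry and the dimension gap}\label{S2}

Let $\g$ be the symmetry algebra, $\h\subset\sp(1)\oplus\sp(p,q)$ its isotropy at a point $o$, and $\h_0=\h\cap\sp(p,q)$. A Killing field is determined by its $1$-jet at $o$. Hence $\g$ restricts injectively to open subsets, and
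\begin{equation}\label{basic}
\dim\g=\dim\g(o)+\dim\h\le 4n+3+\dim\h_0 .
\end{equation}
When estimating dimensions we complexify $\h$ and $\h_0$ without changing notation.

\subsection{Curvature and symmetric spaces}\label{S21}

We use the formalism of \cite{Sal}. Locally $T_\C M=E\ot H$, where $(E,\omega)$ and $(H,\ve)$ are symplectic of dimensions $2n$ and $2$. Each carries an antilinear map $j$ with $j^2=-1$. A $j$-invariant subspace $F\subset E$ is called \emph{quaternionic}, and its \emph{rank} is $\frac12\dim_\C F$. It corresponds to the $Q$-invariant subspace $F_\R\subset TM$ with complexification $F\ot H$. If $F$ has rank one, then $F_\R$ is either definite or null. Under the identification $\sp(E)=S^2E$, the operators with image in $F$ form $S^2F$.

If $Q$ is parallel, the curvature is $R=sR_0+W$, where $R_0$ is a fixed $\sp(1)\oplus\sp(p,q)$-invariant tensor. The \emph{quaternionic Weyl curvature} has the form
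$$
W(a\ot h,b\ot h',c\ot k,d\ot k')=\ve(h,h')\,\ve(k,k')\,W(a,b,c,d)
$$
for a real quartic $W\in S^4E^*$. The second Bianchi identity says that $\nabla W\in S^5E^*\ot H^*$. The structure is locally maximal if and only if $Q$ is parallel and $W\equiv0$.

We need the rank one quartics explicitly. Let $Q$ act on $\H$ by right multiplication, and let $\phi_1,\phi_2,\phi_3$ be the components of the $2$-form $\op{Im}(X\bar Y)$. The Weyl tensors on $\H$ are
$$W_c=\sum c_{ab}\,\phi_a\ot\phi_b,\qquad c\ \text{ symmetric and trace-free}.$$
Left multiplication by a quaternion $a$ rotates $c$ and scales it by $|a|^4$. So $W_c\ne0$ has a non-zero annihilator in $\gl(1,\H)$ exactly when $c$ has a double eigenvalue. The annihilator is then one-dimensional, and $W_c$ is equivalent to exactly one of the tensors $W^\pm$ given by $c=\pm\op{diag}(2,-1,-1)$. As binary quartics, these have the form $t_1^2t_2^2$.

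By \cite{AC2}, the quaternion K\"ahler symmetric spaces of any signature are real forms of the complexified Wolf spaces. Those of type $C$ are locally maximal and those of type $A$ are the Grassmannians. The others have symmetry dimension $\frac12(n+3)(n+4)$ with $n\ge3$, or $14,52,78,133,248$ with $n=2,7,10,16,28$ respectively. All these numbers are smaller than $n^2+4n+3$.

\subsection{Annihilators of polynomials}\label{S22}

For a set $\Phi$ of polynomials on a complex vector space $V$, let $\ker\Phi$ be the space of all $v$ such that $\partial_vP=0$ for every $P\in\Phi$. An operator $A$ annihilates $P$ if $dP_x(Ax)=0$ for all $x$. Differentiating this identity in $x$ shows that
\begin{equation}\label{star}
Ax=0\quad\Longrightarrow\quad dP_x\circ A=0 .
\end{equation}

\begin{lem}\label{L1}
Let a Lie algebra $\fa\subset\gl(V)$ annihilate $\Phi$. Suppose that $V=S\oplus U$, where $\fa S=0$, $\fa V\subset U$ and $U\cap\ker\Phi=0$. Let $r=\dim U$.
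\begin{enumerate}
\item[(i)] We have $\dim\fa\le r(r-1)/2$.
\item[(ii)] If $\fa$ preserves a symplectic form $\omega$ and $U=S^\perp$, then $\dim\fa\le r^2/4$. If equality holds and $r>0$, then $\dim\fa x=r-1$ for generic $x$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Choose $P\in\Phi$ that depends on the $U$-variables, and write $x=x_S+x_U$. The polynomial $dP_x(x_U)$ is the Euler derivative of $P$ in these variables, so it is non-zero for generic $x$. Fix such an $x$. Then $\fa x$ lies in $U'=U\cap\ker dP_x$, which has dimension $r-1$. So the stabiliser $\fa'$ of $x$ has codimension at most $r-1$.

(i) The algebra $\fa'$ kills $S'=S\oplus\C x_U$, and by \eqref{star} it maps $V$ into $U'$. As $V=S'\oplus U'$, induction gives $\dim\fa\le(r-1)+(r-1)(r-2)/2$.

(ii) Define $y$ by $\omega(y,\cdot)=dP_x$. By \eqref{star}, $\fa'$ kills $y$, and hence $y_U$. Since $\omega(y_U,x_U)=dP_x(x_U)\ne0$, the space $S''=S\oplus\langle x_U,y_U\rangle$ is non-degenerate. Induction applied to $S''\oplus S''^\perp$ gives $\dim\fa\le\dim\fa x+(r-2)^2/4\le r^2/4$.
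\end{proof}

\subsection{Symmetry dimension bound}\label{S23}

\begin{prop}\label{Pcurv}
The annihilator in $\sp(E)$ of a real quartic $W\neq0$ has dimension at most $2n^2-3n+2$. If equality holds and $\ker W\ne0$, then $\ker W$ has rank $n-1$. For $n\ge3$, equality implies $\ker W\neq0$.
\end{prop}

\begin{proof}
The kernel of $W$ is quaternionic. Let $l$ be its rank and $m=n-l\ge1$. If $l=0$, Lemma \ref{L1}(ii) with $S=0$ gives the bound
$$n^2=2n^2-3n+2-(n-1)(n-2).$$
If $l\ge1$, the annihilator acts on $E/\ker W$, and the kernel of this action is $S^2(\ker W)$. Lemma \ref{L1}(i) gives the bound
$$l(2l+1)+m(2m-1)=2n^2-3n+2-2(m-1)(2l-1).\qedhere$$
\end{proof}

\begin{prop}\label{Ptor}
If $\nabla Q\ne0$ at $o$, then $\dim\h_0\le2n^2-3n+1$.
\end{prop}

\begin{proof}
The intrinsic torsion $\nabla Q$ is a real element of $(E\ot\Lambda^2_0E)\ot(H\ot S^2H)$. The irreducible summands $V_\lambda$ of $E\ot\Lambda_0^2E$ have highest weights $\epsilon_1$, $2\epsilon_1+\epsilon_2$ and, for $n\ge3$, $\epsilon_1+\epsilon_2+\epsilon_3$.

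Take a non-zero component of the torsion and contract it with all elements of $(H\ot S^2H)^*$. This gives a non-zero $j$-invariant subspace of some $V_\lambda$, killed by $\h_0$. Since $j^2=-1$ on $E^{\ot3}$, this subspace contains a $2$-plane $\Pi$. It suffices to show that the operators killing $\Pi$ have codimension at least $4n-1$ in $\sp(E)$.

This codimension can only drop when $\Pi$ is replaced by a plane in the closure of its orbit. By Borel's fixed point theorem we may assume that $\Pi$ is stable under a Borel subgroup. Then $\Pi=\langle v,v'\rangle$, where $v$ is a highest weight vector and $v'=e_{-\alpha}v\neq0$ for a simple root $\alpha$. The codimension equals $\dim\sp(E)v+\dim\mathfrak cv'$, where $\mathfrak c$ is the annihilator of $v$.

For $\lambda=\epsilon_1$ the annihilator of $\Pi$ is $S^2\Pi^\perp$, of codimension $4n-1$. In the other two cases $\lambda$ is not proportional to $\alpha$. So $\mathfrak c$ contains $e_\alpha$ and a Cartan element on which $\alpha\ne0$, and therefore $\mathfrak cv'\supset\Pi$.

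For $\lambda=2\epsilon_1+\epsilon_2$ the orbit of $v$ is a cone over the isotropic flags of type $(1,2)$. Its dimension is $4n-3$, so the codimension is at least $4n-1$.

For $\lambda=\epsilon_1+\epsilon_2+\epsilon_3$ the orbit of $v=e_1\wedge e_2\wedge e_3$ is a cone over the isotropic $3$-planes, of dimension $6n-11$. Here $v'=e_1\wedge e_2\wedge e'$, where $e'=e_4$, or $e'=e_{-3}$ if $n=3$. The root vectors of $\epsilon_3-\epsilon_1$ and $\epsilon_3-\epsilon_2$ kill $v$. They send $v'$ to non-zero vectors of two further weights. So the codimension is at least $6n-7\ge4n-1$.
\end{proof}

By \eqref{basic}, these two propositions give the inequalities of Theorem \ref{ThA}.

\subsection{Hyper-K\"ahler manifolds and cones}\label{S24}

On a hyper-K\"ahler manifold $H$ is flat, and we trivialise it locally. For $k\ge0$ and $h\in H$ consider the following polynomial on $E$:
$$P_{k,h}(a)=(\nabla^kW)(a\ot h,\dots,a\ot h;\,a,a,a,a).$$
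Let $\Phi$ be the set of all these polynomials and let $N=\ker\Phi\subset E$. The algebra $\h_0$ annihilates $\Phi$.

\begin{lem}\label{L2}
A vector of $N$ gives zero when inserted into any $E$-slot of any $\nabla^kW$. Near generic points, $N$ is a quaternionic subbundle spanned by parallel sections.
\end{lem}

\begin{proof}
Fix $v\in N$, and call a tensor \emph{negligible} if inserting $v$ into any of its $E$-slots gives zero. We show by induction on $k$ that $\nabla^kW$ is negligible.

By the Ricci identity, exchanging two adjacent derivatives changes $\nabla^kW$ by contractions of $\nabla^iW\ot\nabla^{k-2-i}W$. Every free $E$-slot of such a term belongs to one of the two factors, so the term is negligible. By the Bianchi identity, $\nabla^kW$ is symmetric in its last five $E$-slots. These two kinds of permutations generate all permutations of the $E$-slots and, independently, all permutations of the $H$-slots. Hence $\nabla^kW$ differs from its full symmetrisation by a negligible tensor. The symmetrisation is the polarisation of $P_{k,h}(a)$, and it is negligible because $v\in N$.

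As the tensors $\nabla^kW$ are real, $N$ is quaternionic. Its rank is upper semicontinuous, hence locally constant on a dense open set. There, differentiate $\nabla^kW(\dots v\dots)=0$ for a section $v$ of $N$. This shows that $\nabla v$ takes values in $N$. The induced connection on $N$ is flat because $N\subset\ker W$.
\end{proof}

A \emph{cone} is a hyper-K\"ahler manifold $C$ with a vector field $\xi$ such that $\nabla\xi=\op{id}$ and $\rho=g(\xi,\xi)>0$. We use the following facts from \cite{Sw}; see \cite[Section 1]{ACDM} for the indefinite case. They include $n=1$, where quaternion K\"ahler means half conformally flat and Einstein with $s\neq0$.

The Swann bundle $C(M)\to M$ of a quaternion K\"ahler manifold with $s>0$ is a cone of signature $(4p+4,4q)$, with vertical spaces $\langle\xi,I\xi,J\xi,K\xi\rangle$. Every cone is locally of this form; we call $M$ its \emph{base}. After normalising $s$, the horizontal metric and the curvature tensor of $C(M)$ are $\rho$ times the pull-backs of $g$ and $W$. The symmetries of $M$ correspond bijectively to the Killing fields of $C(M)$ preserving $I,J,K,\xi$.

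For the rest of this subsection, $E,W,N,\h$ refer to a generic point of $C(M)$. Thus $E$ has rank $n+1$ and $\h\subset\sp(E)$. Since $\g$ preserves $\rho$, its orbits have dimension at most $4n+3$.

For $h\in H$ let $\xi_h\in E$ be the contraction of $\xi$ with $\ve(\cdot,h)$. These vectors form a non-degenerate subspace $L$ of rank one, which is killed by $\h$. From $R(\cdot,\cdot)\xi=0$ we get $L\subset\ker W$. Differentiating $W(\xi_h,\cdot,\cdot,\cdot)=0$ and using $\nabla_{a\ot h'}\xi_h=\ve(h',h)a$ gives
\begin{equation}\label{cone}
\partial_{\xi_h}W=0,\qquad \partial_{\xi_h}P_{1,h'}=-5\,\ve(h',h)\,W .
\end{equation}
In particular $L\cap N=0$. Let $l$ be the rank of $N$. Since $L+N\subset\ker W\ne E$, we have $m=n-l\ge1$.

For a parallel vector field $Y\ne0$ the function $g(\xi,Y)$ has no critical points. So at generic points $L$ is orthogonal neither to $N$ nor to $N\cap N^\perp$, unless that space is zero.

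\begin{prop}\label{Pcone}
Let $M$ be quaternion K\"ahler with $s>0$, $W\not\equiv0$ and $n\ge1$.
\begin{enumerate}
\item[(a)] If $l\le1$, then $\dim\g\le n^2+4n+3$. Equality implies that $M$ is locally symmetric near the given point.
\item[(b)] If $l\ge2$, let $\fa$ be the image of $\h$ in $\gl(E/N)$. Then
$$\dim\h\le(l-1)(2l-1)+\dim\fa,\qquad \dim\fa\le m(2m-1).$$
Consequently $\dim\g\le2n^2-3n+10-2(m-1)(2l-3)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Here $N\cap L^\perp=0$. Lemma \ref{L1}(ii) with $S=L$ gives $\dim\h\le n^2$, which proves the bound.

In the case of equality, the generic $\h$-orbits in $L^\perp$ are hypersurfaces. So the restrictions of $W$ and $P=P_{1,h}$ to $L^\perp$ have proportional differentials. Euler's identity gives $4W\,dP=5P\,dW$, that is, $P^4=cW^5$ for a constant $c$. If $c\ne0$, then $W$ is the fourth power of a linear form. This is impossible because $\ker W$ is quaternionic. Hence every $P_{1,h}$ vanishes on $L^\perp$, which means that $\nabla W=0$ on $M$. The same argument applies at all nearby points.

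(b) An element of $\h$ acting trivially on $V=E/N$ has its image in $N\cap L^\perp$, which has rank $l-1$. This gives the first inequality.

The polynomials of $\Phi$ descend to $V$, where their kernel is zero, and $\dim V=2m+2$. Choose $x\in V$ with $W(x)\ne0$ and a basis $h_1,h_2$ of $H$. By \eqref{cone} and $dW_x(x)=4W(x)$, the differentials of $W,P_{1,h_1},P_{1,h_2}$ at $x$ restrict to a basis of the dual of $S=L\oplus\C x$. Their common kernel $U$ is therefore a complement of $S$, of dimension $2m-1$, and $\fa x\subset U$. The stabiliser of $x$ kills $S$, and by \eqref{star} it maps $V$ into $U$. Lemma \ref{L1}(i) gives
$$\dim\fa\le(2m-1)+(2m-1)(m-1)=m(2m-1).$$
Adding $4n+3$ for the orbit and substituting $n=l+m$ gives the last bound.
\end{proof}

\section{Construction of the sub-maximal models}\label{S3}

\subsection{Plane waves and non-parallel models}\label{S31}

Let $pq>0$, and let $\ell$ be a null quaternionic line in $T=\H^{p,q}$. Let $R$ be the pull-back of $W^\pm$ under $T\to T/\ell^\perp\cong\H$. The operators $R(X,Y)$ commute with $Q$, and their images lie in $\ell\subset\ell^\perp$. So they act trivially on $T/\ell^\perp$ and annihilate $R$. Hence $R$ is the curvature of a simply connected hyper-K\"ahler symmetric space $\cP^\pm_{p,q}$, as in \cite{AC1}.

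Its isotropy algebra is the annihilator of $R$ in $\sp(1)\oplus\sp(p,q)$. This consists of $\sp(1)$, the operators with image in $\ell^\perp$, and one more operator inducing the annihilator of $W^\pm$. The symmetry dimension is thus
$$4n+3+(n-1)(2n-1)+1=2n^2+n+5 .$$

Next let $g_0$ be the flat metric of $\H^{p,q}$ in any signature, and let $t$ be a real linear function with non-null gradient. For $g=t^{-2}g_0$ on $\{t>0\}$ the fundamental $4$-form is not closed, so $Q$ is not parallel. The annihilator of $t$ in $\sp(1)\oplus\sp(p,q)$, the translations along $\ker t$ and the dilation give
$$(2n^2-3n+4)+(4n-1)+1=2n^2+n+4$$
symmetries. This example extends the model $\mathcal H_3^2$ of \cite{KW}.

\begin{rk}
The metric $e^{2t}g_0$ has the same symmetries except for the dilation. Its scalar curvature is not constant, so by Proposition \ref{Ptor} it has exactly $2n^2+n+3$ symmetries. This answers the question in \cite[Remark 2]{KW}: for $n>2$ the next symmetry dimension after the Riemannian submaximal one is smaller by one.
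\end{rk}

\subsection{Joins}\label{S32}

The cone $C(\C P^2)$ has signature $(8,0)$. The cone $C(\C H^2)$, formed from the negative of the usual metric, has signature $(4,4)$. Let $C'$ be one of them, with its metric possibly multiplied by $-1$, and let $a+b=n-1$. On $\H^{a,b}\times C'$ take as $\xi$ the sum of the position field and the field $\xi'$ of $C'$. A \emph{join} is the base of the cone $\{\rho>0\}\subset\H^{a,b}\times C'$.

This cone is not flat. It is invariant under $\sp(a,b)\oplus\su(3)$ or $\sp(a,b)\oplus\su(1,2)$, of dimension
$$(n-1)(2n-1)+8=2n^2-3n+9.$$
Joins exist in every signature: use $\H^{p-1,q}\times C(\C P^2)$ if $p\ge1$, and $\H^{0,n-1}\times C(\C H^2)$ if $p=0$.

\subsection{Conical waves}\label{S33}

Let $p\ge1$ and $q\ge2$. On $B=\{x=(u,v)\in\H^2:v\ne0\}$ put $y=uv^{-1}$ and $\vartheta=du-y\,dv=(dy)\,v$. Consider the tensor
\begin{equation}\label{sR}
\sR=|v|^2\,y^*W^\pm,\qquad \sR(X,Y,Z,U)=W^\pm(dy\,X,\,dy\,Y,\,\vartheta Z,\,\vartheta U).
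\end{equation}
We regard it as a $2$-form with values in the space $\Lambda$ of those $2$-forms on $\H^2$ that are invariant under right multiplication by unit quaternions. Since $\vartheta(x)=0$, we have $\sR(\cdot,\cdot,x,\cdot)=0$.

This $2$-form is closed. Indeed, for a constant vector $Z=(Z_1,Z_2)$ we have $d(\vartheta Z)=-(dy)\,Z_2$. Also $W^\pm(\cdot,\cdot,Xc,Y)=W^\pm(\cdot,\cdot,X,Y\bar c)$ for $c\in\H$. So both terms of $d\bigl(\sR(\cdot,\cdot,Z,U)\bigr)$ vanish by the first Bianchi identity for $W^\pm$. As $B$ is homotopy equivalent to $S^3$, there is a $\Lambda$-valued $1$-form $\theta$ on $B$ with $d\theta=-\sR$.

Identify $\H^{p+1,q}$ with $\H^2\oplus(\H^2)^*\oplus\H^{p-1,q-2}$, where $(x,w,z)$ has square norm $2w(x)+|z|^2$. The elements of $\Lambda$, viewed as maps $\H^2\to(\H^2)^*$, lie in $\sp(p+1,q)$ and have zero products. On $B\times(\H^2)^*\times\H^{p-1,q-2}$ define the coframe
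$$\sigma=(dx,\ \eta,\ dz),\qquad\eta=dw-\theta x,$$
and use it to transfer the metric and $I,J,K$ from $\H^{p+1,q}$.

Since $\sR x=0$, we have $d\sigma=\theta\wedge\sigma$. So the Levi-Civita connection form is $-\theta$, and the structure is hyper-K\"ahler with curvature $\sR$. The vector field $\xi$ with $\sigma(\xi)=(x,w,z)$ satisfies $\sigma(\nabla\xi)=(dx,dw-\theta x,dz)=\sigma$. Hence $\{\rho>0\}$ is a cone. Its base is the \emph{conical wave} $\cW^\pm_{p,q}$.

\begin{prop}\label{Pwave}
The conical waves have at least $2n^2-3n+10$ independent symmetries.
\end{prop}

\begin{proof}
The fields $\partial_w,\partial_z$ are parallel. So every $A\in\sp(p+1,q)$ with image in $(\H^2)^*\oplus\H^{p-1,q-2}$ is parallel, and $A\xi$ is a Killing field preserving $I,J,K,\xi$. This gives $(n-1)(2n-1)$ symmetries, all projecting to zero on $B$.

The map $(u,v)\mapsto(au+bv,\,ev)$, with $a\in\C^\times$, $b\in\H$ and $e\in\H^\times$, multiplies $\sR$ by $|a|^4|e|^{-2}$. So a $9$-dimensional algebra $\fs\subset\gl(2,\H)$ preserves $\sR$. For $A\in\fs$ the Lie derivative of the tensor field $\theta$ along $Ax$ is closed. It therefore equals $d\beta$ for some $\beta:B\to\Lambda$. The vector field
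$$X_A=(Ax)\,\partial_x+(\beta x-A^*w)\,\partial_w$$
satisfies
$$\mathcal L_{X_A}\sigma=(A\,dx,\ \beta\,dx-A^*\eta,\ 0),\qquad X_A\rho=0.$$
So it changes $\sigma$ by an element of $\sp(p+1,q)$, and it preserves $g,I,J,K$ and $\xi=\frac12\op{grad}\rho$. This gives nine further symmetries.
\end{proof}

\section{Classification of the sub-maximal models}\label{S4}

\subsection{Quaternion K\"ahler structures}\label{S41}

We keep the notation of Section \ref{S24} and work near a generic point of the cone. It remains to study the case $m=1$, $l=n-1\ge2$. Then $N^\perp$ has rank two, so $N_0=N\cap N^\perp$ has rank $0$, $1$ or $2$.

\begin{prop}\label{Pm1}
Let $m=1$ and $n\ge3$.
\begin{enumerate}
\item[(a)] If $N_0=0$, then $\dim\g\le2n^2-3n+9$, with equality only for joins.
\item[(b)] If $N_0$ has rank one, then $\dim\g\le2n^2-3n+8$.
\item[(c)] If $N_0$ has rank two, then $p\ge1$, $q\ge2$ and $\dim\g\le2n^2-3n+10$, with equality only for conical waves.
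\end{enumerate}
\end{prop}

\begin{proof}
(a) By the local de Rham theorem \cite{Wu}, the cone is a product $\H^{a,b}\times C'$ with $\dim C'=8$. The field $\xi$ and the symmetries split accordingly. At generic points $g(\xi',\xi')\ne0$, so up to the sign of its metric $C'$ is a non-flat cone. Thus $\g\subset\sp(a,b)\oplus\g'$, where $\g'$ is the symmetry algebra of the base of $C'$.

Proposition \ref{Pcone}(a) with $n=1$ gives $\dim\g'\le8$. In the case of equality the base is a definite, half conformally flat, locally symmetric Einstein $4$-manifold with $s\ne0$ and $W\ne0$. It is therefore locally $\C P^2$ or $\C H^2$.

(b) The bundle $F=N^\perp/N_0$ is definite of rank one, and it inherits a connection. Since $L$ is not orthogonal to $N_0$, we have $E/N=L\oplus F$. Hence $W|_F\ne0$.

Raising indices puts $W$ in $S^4N^\perp$, so its square norm $\|W\|^2$ equals that of $W|_F$ and is non-zero. This function is constant along $N_\R$, and $\xi\|W\|^2=-4\|W\|^2$. The function $\rho$ is not constant along $N_\R$. So we have two independent invariants, and the orbits have dimension at most $4n+2$.

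We claim that $\fa=0$ at some point. Suppose that $\fa\neq0$ on an open set. It kills $L$ and annihilates $W|_F$, so by Section \ref{S21} it is a Cartan subalgebra of $\sp(F)$ and $W|_F$ has the form $t_1^2t_2^2$. The quintics $P_{1,h}|_F$ are $\fa$-invariant and of odd degree, so they vanish. Thus $W|_F$ is parallel along the leaves of $N^\perp_\R$. By the Ricci identity it is annihilated by all the elements $W(a,b,\cdot,\cdot)\in\sp(F)$ with $a,b\in F$. But the second derivatives of $t_1^2t_2^2$ span all quadratic forms, so these elements span $\sp(F)$. This is a contradiction.

Proposition \ref{Pcone}(b) now gives $\dim\g\le4n+2+(n-2)(2n-3)=2n^2-3n+8$.

(c) Here $N^\perp\subset N$ is null of rank two, so $p+1\ge2$ and $q\ge2$. The bound is Proposition \ref{Pcone}(b). Assume equality, and let $Y_i$ be a parallel frame of $N^\perp_\R$. The functions $x^i=g(\xi,Y_i)$ define a submersion $x$ to $\H^2$. Its differential is parallel and $\H$-linear, has kernel $N_\R$, and satisfies $dx(\xi)=x$. By Lemma \ref{L2} there is a tensor field $\sR$ on an open subset of $\H^2$ with
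\begin{equation}\label{jets}
\nabla^kR=x^*(\partial^k\sR)\qquad\text{for all }k\ge0.
\end{equation}

A symmetry preserves $\xi$ and the span of the $Y_i$. So it projects to an element of $\gl(2,\H)$ preserving $\sR$. A symmetry $X$ satisfies $X=(\nabla X)\xi$, and therefore the kernel of the projection is the real form of $S^2N$. The image $\fs$ thus has dimension $9$. Since $\mathcal L_\xi R=2R$, it contains no scalars, and it embeds into $\gl(2,\H)/\R\cong\so(5,1)$.

Every proper subalgebra of $\so(5,1)$ is reducible on $\R^{5,1}$ \cite{DO}. The stabiliser of a non-degenerate subspace has dimension at most $7$, or is $\so(5)$ or $\so(4,1)$. The last two have no subalgebras of codimension one. Hence $\fs$ preserves a null line and lies in $(\R\oplus\so(4))\ltimes\R^4$.

The projection of $\fs$ to $\so(4)$ has dimension at least $4$. So it is $\mathfrak u(2)$ or $\so(4)$, and it is irreducible on $\R^4$. Since $\fs$ meets $\R^4$ for dimension reasons, it contains $\R^4=[\fs,\R^4]$. Commutators in $\gl(2,\H)$ have zero real trace. So in suitable coordinates $x=(u,v)$, the algebra $\fs$ is upper triangular and contains the generators of all the maps $(u,v)\mapsto(u+bv,v)$.

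The tensor $\sR$ vanishes on $x\H$. It is homogeneous of degree two under right multiplication, because $\mathcal L_\xi R=2R$ and $I\xi,J\xi,K\xi$ are Killing. Therefore $\sR=|v|^2y^*W_{c(y)}$ where $v\ne0$. Invariance under $y\mapsto y+b$ makes $c$ constant. As $\dim\fs=9$, the matrix $c$ has a double eigenvalue. After a linear change of $u$, the tensor $\sR$ is given by \eqref{sR}.

Now compare our cone with the cone of Section \ref{S33}, at two points with the same values of $x$ and $\rho$. By Witt's theorem, the identification of the spaces $N^\perp_\R+\H\xi$ extends to an $\H$-linear isometry of the tangent spaces. It commutes with $dx$, so by \eqref{jets} it matches all $\nabla^kR$. Both cones are analytic, because $\g+\R\xi$ acts locally transitively on them by homotheties. By \cite[Ch.~VI, Theorem 7.2]{KN} the linear isometry extends to a local isometry. This matches $I,J,K$ and $\xi$, since each is determined by its value at one point.
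\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
If $l\le1$, then $\dim\g\le n^2+4n+3$. By Proposition \ref{Pcone}(a) and Section \ref{S21}, equality occurs only for Grassmannians. This covers $n=2$. If $l\ge2$ and $m\ge2$, Proposition \ref{Pcone}(b) gives $\dim\g\le2n^2-3n+8$. The case $l\ge2$, $m=1$ is Proposition \ref{Pm1}. Finally,
$$(2n^2-3n+9)-(n^2+4n+3)=(n-1)(n-6).$$
This is at most $-4$ for $2\le n\le5$, zero for $n=6$, and positive for $n\ge7$. The bound and the list follow. Sharpness is given by the Grassmannians and by Sections \ref{S32} and \ref{S33}.
\end{proof}

\subsection{Almost quaternion Hermitian structures}

\begin{proof}[Proof of Theorem \ref{ThA}]
The inequalities were proved in Section \ref{S23}, and their sharpness in Section \ref{S31}. Suppose that $\dim\g=2n^2+n+5$. Then $Q$ is parallel. Wherever $W\ne0$, the isotropy lies in $\sp(1)\oplus\op{ann}(W)$, and by Proposition \ref{Pcurv} it is equal to this algebra. As $S^5E^*\ot H^*$ has no $\sp(1)$-invariants, $\nabla W=0$ on $\{W\ne0\}$. The same holds on the interior of the complement, and hence everywhere. So $M$ is locally symmetric.

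If $s\ne0$, Theorem \ref{ThB} forces $n=2$ and shows that $M$ is locally a Grassmannian.

Let $s=0$, and consider the transvection algebra $\mathfrak{hol}\oplus T$, where $\mathfrak{hol}=[T,T]$. Its Killing form equals $-2\op{Ric}=0$ on $T$, and by invariance it vanishes identically. So the algebra is solvable, and $\mathfrak{hol}$ consists of nilpotent operators (compare \cite{AC1}). By Engel's theorem $\ker W\ne0$. By Proposition \ref{Pcurv}, $\ker W$ has rank $n-1$.

The operators of $\mathfrak{hol}$ have their images in $\ell=(\ker W)^\perp_\R$. If $\ell$ were definite, they would be both semisimple and nilpotent, hence zero. So $\ell$ is null and $pq>0$. Equality in Proposition \ref{Pcurv} requires the tensor induced by $W$ on $T/\ell^\perp$ to have a non-zero annihilator, so that tensor is equivalent to $W^\pm$. The group $Sp(p,q)$ is transitive on null lines, and the stabiliser of $\ell$ induces all of $GL(1,\H)$ on $T/\ell^\perp$. Thus $M$ has the curvature tensor of $\cP^\pm_{p,q}$ and is locally isomorphic to it.
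\end{proof}

\subsection{Hyper-K\"ahler structures}

\begin{proof}[Proof of Theorem \ref{ThC}]
The indefinite case follows from Theorem \ref{ThA}. Let $g$ be positive definite. By Lemma \ref{L2}, near a generic point $M=\H^l\times M'$, where $\dim M'=4m$, $m=n-l\ge1$, and $N=0$ on $M'$. The symmetries split. A symmetry of $M'$ may rotate $I,J,K$, and this rotation can be matched by a right multiplication on $\H^l$. So for the germs we have
$$\dim\g=2l^2+5l+\dim\g',\qquad \g'=\sym(M').$$

A locally homogeneous Ricci-flat Riemannian metric is flat \cite{AK,Spi}. So the generic $\g'$-orbits have positive codimension, and the isotropy $\h$ of $\g'$ fixes a unit normal vector $\nu$. Then $\h_0$ kills the rank one subspace $L$ with $L_\R=\H\nu$. Lemma \ref{L1}(ii) gives $\dim\h_0\le(m-1)^2$, and so
\begin{equation}\label{hk}
\dim\g'\le(4m-1)+3+(m-1)^2=m^2+2m+3 .
\end{equation}
If $m=1$, then $\h$ embeds into $\sp(E)$ and annihilates $W$. In that case $\dim\h\le1$ and $\dim\g'\le4$.

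For $m=1$ we obtain $\dim\g\le2n^2+n+1$. This is attained when $M'$ is the Eguchi--Hanson space, on which $U(2)$ acts. For $m\ge2$ the bound $2l^2+5l+m^2+2m+3$ is convex in $m$. Its values at $m=2$ and $m=n$ are $2n^2-3n+9$ and $n^2+2n+3$. Both are smaller than $2n^2+n+1$ if $n\ge3$, and both equal $11$ if $n=2$.

The bound \eqref{hk} is attained by the cone over $\op{Gr}_2(\C^{m+1})$, on which $\su(m+1)\oplus\sp(1)$ acts. This cone has no parallel fields. Indeed, the Weyl curvature of the base has zero kernel, so on the cone $\ker W$ is the vertical subspace. That subspace meets $N$ trivially by \eqref{cone}.

It remains to treat $n=m=2$ with $\dim\g=11$. The orbits are then hypersurfaces, $\dim\h=4$ and $\dim\h_0=1$. So $\h=\sp(1)_{\rm diag}\oplus\mathfrak u(1)$, where the first summand acts on $E$ as $\sp(L)$. As $\sp(L)$ has no non-constant invariant polynomials on $L$, we get $L\subset\ker W$, that is, $R(\cdot,\cdot)\nu=0$.

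Write $\nu=\op{grad}t$, where $t$ is the signed distance from an orbit. By Schur's lemma, the symmetric operator $\nabla\nu$ is a scalar $\alpha(t)$ on $Q\nu$ and a scalar $\beta(t)$ on $D=(\H\nu)^\perp$. For sections $X,Y$ of $D$ we have
$$0=R(X,Y)\nu=(\beta-\nabla\nu)[X,Y],\qquad g([X,Y],I\nu)=2\beta\,g(X,IY).$$
Hence $\beta(\beta-\alpha)=0$. If $\beta=0$ on an open set, then $\H\nu$ is parallel there and is killed by $R$, which contradicts $N=0$. So $\alpha=\beta\ne0$ at generic points.

The Riccati equation gives $\beta'=-\beta^2$. Therefore $\xi=\nu/\beta$ satisfies $\nabla\xi=\op{id}$, and $M$ is a cone. At least eight independent symmetries preserve $I,J,K,\xi$. As in the proof of Proposition \ref{Pm1}(a), the base is locally $\C P^2$.
\end{proof}

\section{Sub-maximal automorphism groups}\label{S5}

\begin{proof}[Proof of Theorem \ref{ThD}]
Since $\dim\op{Aut}\le\dim\sym$, we only need models whose symmetries integrate to a group action. This is clear for the symmetric spaces, for $t^{-2}g_0$, for the product of $\H^{n-1}$ with the Eguchi--Hanson space, and for the cone over $\op{Gr}_2(\C^{n+1})$.

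For joins, replace $\H^{a,b}$ by $(\H^{a,b}\setminus0)/\pm1$. The group $\H^\times/\pm1$ then acts freely and properly on the cone. This action commutes with that of $Sp(a,b)\times SU(3)$ or $Sp(a,b)\times SU(1,2)$, which therefore descends to the base.

For conical waves, consider the fields of Proposition \ref{Pwave} together with $\xi,I\xi,J\xi,K\xi$. They project to complete linear fields on $B$ and are affine in $(w,z)$, so they are complete. The last four generate an action of $\H^\times$, which is free and proper because it is so on $B$. The quotient of $\{\rho>0\}$ is a manifold on which all the symmetries are complete.

Finally let $(p,q)=(0,n)$. For $n\le5$ the non-compact Grassmannian is a complete model. Let $n\ge6$. Since $\C H^2$ is contractible, $C(\C H^2)$ has a double cover $\tilde C$ that is a principal $\H^\times$-bundle. Let $r^2$ be its function $\rho$, and put
$$M=\{(z,c)\in\H^{0,n-1}\times\tilde C:\ |z|<r(c)\}\big/\H^\times .$$
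This is a smooth ball bundle over $\C H^2$. The group $Sp(n-1)\times\widetilde{SU}(1,2)$ acts on it almost effectively and preserves $\tau=|z|/r$. The action is cocompact on each set $\{\tau\le\tau_0\}$ with $\tau_0<1$.

On the cone, $d\tau$ has square norm $(\tau^2-1)/r^2$, and $\rho=r^2(1-\tau^2)$. So $|d\tau|=1-\tau^2$ in the Riemannian metric $-g$ of $M$, and $\op{artanh}\tau$ is Lipschitz. Every Cauchy sequence thus stays in some set $\{\tau\le\tau_0\}$. By cocompactness, the closed balls of some fixed radius centred in this set are compact, so the sequence converges.
\end{proof}

\end{document}
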